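\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\locmod}{\mathsf{Rep}^{\mathsf{loc}}}
\newcommand{\lmod}[1]{#1\text{-}\mathsf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Drin}{Drin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

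\title[Modularity of local modules]{A direct proof of modularity for categories of local modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15}
\keywords{Local module, M\"uger center, non-semisimple modular category, separability idempotent}

\begin{document}

\begin{abstract}
Laugwitz and Walton proved that the local modules over a rigid Frobenius algebra in a modular tensor category, not necessarily semisimple, form a modular tensor category. We give an elementary proof. Non-degeneracy is checked from the definition, by cancelling a separability idempotent from a single identity. The argument uses neither Schauenburg's description of the center of a category of modules, nor Shimizu's factorization and double centralizer theorems, nor Frobenius--Perron dimensions. It also applies to tensor categories that are not finite.
\end{abstract}

\maketitle

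\section{Introduction}\label{sec:intro}

The purpose of this note is to prove, by elementary means, that passing to local modules preserves modularity. Throughout, $\Bbbk$ is an algebraically closed field of any characteristic, and semisimplicity is never assumed. As in \cite{LW}, a finite ribbon tensor category is \emph{modular} if it is \emph{non-degenerate}, meaning that each transparent object is a direct sum of copies of the unit. The remaining terminology is collected in Section~\ref{sec:prelim}.

\begin{definition}\label{def:rigid}
A \emph{rigid Frobenius algebra} in a ribbon tensor category is a connected, commutative, special Frobenius algebra $A$ whose quantum dimension $\dim(A)$ is nonzero.
\end{definition}

The condition on $\dim(A)$ is not displayed in \cite[Definition~1.1]{LW}, but it belongs to the setting of that paper. There, $\dim(A)$ is identified with the nonzero scalar $\varepsilon m\Delta u$ \cite[Section~3.3, Proposition~1.2]{LW}, and the proof of the main theorem divides by it. We need it only for the ribbon structure, and the next theorem is false without it [Example~\ref{ex:dim}].

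\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem~1.3]{LW}}]\label{thm:intro}
Let $A$ be a rigid Frobenius algebra in a modular tensor category $\cC$. Then the category $\locmod_\cC(A)$ of local $A$-modules is a modular tensor category.
\end{theorem}

The semisimple case is due to Kirillov and Ostrik \cite[Theorem~4.5]{KO}. In general, the main difficulty is non-degeneracy. Laugwitz and Walton obtain it from an equivalence $\cZ(\Rep_\cC(A))\simeq\locmod_\cC(A)\boxtimes\overline{\cC}$, as in \cite[Section~3.5]{DMNO}. This route needs Schauenburg's theorem \cite[Corollary~4.5]{Sch}, the factorizability of monoidal centers, and both directions of Shimizu's theorem that non-degeneracy is equivalent to factorizability \cite[Theorem~4.2]{Shi}. Shimizu and Yadav later treated non-separable algebras \cite{SY1}, and they computed the M\"uger center of $\locmod_\cC(A)$ for degenerate finite $\cC$ \cite{SY2}. They realize $\locmod_\cC(A)$ as a centralizer in $\cZ(\Rep_\cC(A))$, and their computation rests on the double centralizer theorem \cite[Theorem~4.9]{Shi}.

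Our proof uses none of these results. Its only outside ingredients are textbook facts from \cite{EGNO} and Pareigis's construction of the braided category $\locmod_\cC(A)$. As a by-product, the finiteness assumption on which the earlier arguments depend disappears.

\begin{theorem}[Proposition~\ref{prop:nondeg}]\label{thm:intro-nondeg}
Let $A$ be a connected, commutative, special Frobenius algebra in a non-degenerate braided tensor category $\cC$, which need not be finite or ribbon. Then each transparent object of $\locmod_\cC(A)$ is a direct sum of copies of $A$.
\end{theorem}

Here is the idea. An object $X$ of $\cC$ has two lifts $X^+$ and $X^-$ to the center $\cZ(\cC)$, and they coincide exactly when $X$ is transparent. If $M$ is transparent among local modules, then the half-braidings of $M^+$ and $M^-$ agree once they are multiplied by the separability idempotent $q$ of $A$ [Lemma~\ref{lem:identity}]. Now $q$ is a nonzero element of the algebra $A^+\otimes A^-$, which is simple in $\cZ(\cC)$, so $q$ can be cancelled [Lemma~\ref{lem:cancel}]. The outcome is a section $M^+\to A^+\otimes M^-$ of the action map, and such a section forces $M$ to be generated by $\Hom_\cC(\one,M)$ [Lemma~\ref{lem:split}].

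Several ingredients are known, and we reprove them in the form needed. Section~\ref{sec:ribbon} streamlines arguments from \cite[Section~1]{KO}, \cite[Corollary~3.10]{FRS} and \cite[Section~3.3]{DMNO}. Lemma~\ref{lem:split} is the easy, fullness part of the factorization theorems in \cite{Mue,Shi}. Lemma~\ref{lem:core} describes the kernel of a map into the central comonad of \cite{DS}. The morphism $\pi$ in Lemma~\ref{lem:identity} is a form of the local projector of \cite{KO,FFRS}. When $A$ is itself transparent, one can simply test $M$ against free modules \cite[Lemma~2.4]{SY2}. The cancellation argument, which replaces that test, is the contribution of this note. It is modeled on Galois descent, and on the fact that the center of an indecomposable multi-tensor category is determined by one corner \cite{KZ}.

\section{Preliminaries on tensor categories and algebras}\label{sec:prelim}

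We fix conventions for braided tensor categories and their centers [Section~\ref{sec:center}], and then for Frobenius algebras and their modules [Section~\ref{sec:frob}].

\subsection{Braided tensor categories and the monoidal center}\label{sec:center}

A \emph{tensor category} is a locally finite $\Bbbk$-linear abelian rigid monoidal category with bilinear tensor product and $\End(\one)=\Bbbk$. Its tensor product is exact in each variable and its unit object is simple \cite[Proposition~4.2.1, Theorem~4.3.8]{EGNO}. It is \emph{finite} if it has a projective generator. We suppress associators. The \emph{mate} of a morphism is its image under a duality adjunction.

Let $(\cC,c)$ be a braided tensor category. An object $X$ is \emph{transparent} if $c_{X,Y}=c_{Y,X}^{-1}$ for all $Y$. A \emph{ribbon structure} is a natural automorphism $\theta$ of the identity functor such that $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)c_{Y,X}c_{X,Y}$ and $\theta_{X^*}=(\theta_X)^*$. It defines the quantum dimension $\dim(X)=\ev_X\,c_{X,X^*}(\theta_X\otimes\ide)\coev_X$.

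The objects of the center $\cZ(\cC)$ are objects $Z$ of $\cC$ with natural isomorphisms $\sigma_{Z,X}\colon Z\otimes X\to X\otimes Z$ such that $\sigma_{Z,W\otimes X}=(\ide_W\otimes\sigma_{Z,X})(\sigma_{Z,W}\otimes\ide_X)$. It is a tensor category, braided by $\sigma$, whose kernels and cokernels are computed in $\cC$ \cite[Sections~7.13, 8.5]{EGNO}. We call morphisms and subobjects in $\cZ(\cC)$ \emph{central}. All other morphisms are merely morphisms of $\cC$. For $Z\in\cZ(\cC)$ and a morphism $\phi\colon Z\to M$ of $\cC$, we abbreviate
\[
\phi^X:=(\ide_X\otimes\phi)\,\sigma_{Z,X}\colon Z\otimes X\longrightarrow X\otimes M .
\]
Note that
\begin{equation}\label{eq:rule}
(\phi h)^X=\phi^X(h\otimes\ide_X)\qquad\text{whenever $h\colon Z'\to Z$ is central.}
\end{equation}

There are two monoidal functors $\cC\to\cZ(\cC)$, $X\mapsto X^\pm$, given by $\sigma_{X^+,W}=c_{X,W}$ and $\sigma_{X^-,W}=c_{W,X}^{-1}$. The objects $X^+$ and $Y^-$ always have trivial double braiding. Hence, writing $\overline{\cC}$ for $\cC$ with the reversed braiding, we get a braided monoidal functor on the Cartesian product,
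\begin{equation}\label{eq:functor}
\cC\times\overline{\cC}\longrightarrow\cZ(\cC),\qquad (X,Y)\longmapsto X^+\otimes Y^- .
\end{equation}

\subsection{Frobenius algebras and local modules}\label{sec:frob}

An algebra $(A,m,u)$ in $\cC$ is \emph{connected} if $\Hom_\cC(\one,A)$ is one-dimensional, and \emph{commutative} if $mc_{A,A}=m$. It is \emph{Frobenius} if it carries a coalgebra structure $(\Delta,\varepsilon)$ with $(m\otimes\ide)(\ide\otimes\Delta)=\Delta m=(\ide\otimes m)(\Delta\otimes\ide)$. It is \emph{special} if, moreover, $m\Delta$ and $\varepsilon u$ are nonzero multiples of identities. In that case we may rescale $\Delta$ and $\varepsilon$ to arrange the following.

\begin{notation}\label{not:A}
From here on, $\cC$ is a braided tensor category and $A$ is a connected, commutative Frobenius algebra in $\cC$ with $m\Delta=\ide_A$. We set $q:=\Delta u\colon\one\to A\otimes A$.
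\end{notation}

The object $A$ is self-dual via $\varepsilon m$ and $q$, and
\begin{equation}\label{eq:q}
\Delta=(m\otimes\ide)(\ide\otimes q)=(\ide\otimes m)(q\otimes\ide),\qquad mq=u\neq0 .
\end{equation}

Let $\Rep_\cC(A)$ be the locally finite abelian category of right $A$-modules $(M,r)$. Each module has the left action $l:=r\,c_{A,M}$, and $\otimes_A$ makes $\Rep_\cC(A)$ monoidal with unit $A$. The free module functor $X\mapsto X\otimes A$ is monoidal and left adjoint to the forgetful functor, and $(X\otimes A)\otimes_AM\cong X\otimes M$. By \eqref{eq:q}, the morphism
\begin{equation}\label{eq:section}
\rho:=(r\otimes\ide_A)(\ide_M\otimes q)\colon M\longrightarrow M\otimes A
\end{equation}
is an $A$-linear section of $r$. Moreover, $f\mapsto\varepsilon f$ is a bijection $\Hom_A(M,A)\to\Hom_\cC(M,\one)$, with inverse $h\mapsto(h\otimes\ide_A)\rho$.

A module $M$ is \emph{local} if $r\,c_{A,M}\,c_{M,A}=r$, that is, if $r\,\sigma_{A^+,M}=r\,\sigma_{A^-,M}$. The full subcategory $\locmod_\cC(A)$ of local modules is closed under subquotients and direct sums. By \cite[Theorem~2.5]{Par}, it is a monoidal subcategory, and $c$ descends along the projections $p\colon M\otimes N\to M\otimes_AN$ to a braiding on it. Thus $M$ is transparent in $\locmod_\cC(A)$ exactly when
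\begin{equation}\label{eq:transparent}
p\,\sigma_{M^+,N}=p\,\sigma_{M^-,N}\colon M\otimes N\longrightarrow N\otimes_AM\qquad\text{for all local $N$.}
\end{equation}

\section{Modularity of categories of local modules}\label{sec:main}

We state the theorem in Section~\ref{sec:statement}. Duals and the twist are treated in Section~\ref{sec:ribbon}, and non-degeneracy in Section~\ref{sec:nondeg}.

\subsection{Main result}\label{sec:statement}

\begin{theorem}\label{thm:main}
Let $A$ be a rigid Frobenius algebra in a modular tensor category $\cC$. Then $\locmod_\cC(A)$ is a modular tensor category.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ribbon} below shows that $\locmod_\cC(A)$ is a finite ribbon tensor category, and Proposition~\ref{prop:nondeg} shows that it is non-degenerate.
\end{proof}

\subsection{Duals and the ribbon structure}\label{sec:ribbon}

\begin{lemma}\label{lem:tensor}
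The category $\Rep_\cC(A)$ is a tensor category. In particular, $A$ has no one-sided ideals other than $0$ and $A$.
\end{lemma}

\begin{proof}
Free modules have left and right duals, because the free module functor is monoidal. By \eqref{eq:section}, every module is the image of an idempotent on a free module, and the image of the dual idempotent is then a dual of it. Also $\End_A(A)\cong\Hom_\cC(\one,A)\cong\Bbbk$. So $\Rep_\cC(A)$ is a tensor category, and its unit $A$ is simple. Left and right ideals coincide by commutativity.
\end{proof}

\begin{proposition}\label{prop:ribbon}
If $\cC$ is ribbon and $\dim(A)\neq0$, then $\locmod_\cC(A)$ is a ribbon tensor category with twist $\theta$. It is finite if $\cC$ is finite.
\end{proposition}

\begin{proof}
We first show that $\theta_A=\ide_A$. Put $t:=m(\theta_A\otimes\ide)q$. Commutativity gives $\varepsilon t=\dim(A)\ne0$, so $t$ is a nonzero multiple of $u$. It also gives $\theta_Am=m\theta_{A\otimes A}=m(\theta_A\otimes\theta_A)$. By \eqref{eq:q},
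\[
m(t\otimes\ide)=m(\theta_A\otimes\ide)\Delta=m(\theta_Am\otimes\ide)(\ide\otimes q)=m(\theta_A\otimes t).
\]
Replacing $t$ by $u$ yields $\ide_A=\theta_A$.

For any module $M$ we now have $\theta_Mr=r\theta_{M\otimes A}=r\,c_{A,M}c_{M,A}(\theta_M\otimes\ide)$. Hence \emph{$M$ is local if and only if $\theta_M$ is $A$-linear}. So $\theta$ is a natural automorphism of the identity of $\locmod_\cC(A)$. The formula for $\theta_{M\otimes N}$ descends along $p$ to the same formula for $\theta_{M\otimes_AN}$.

Let $M$ be local, and let $(M^\vee,\ev^A)$ be its left dual in $\Rep_\cC(A)$. Put $e:=\varepsilon\,\ev^A\,p\colon M^\vee\otimes M\to\one$. The composite bijection
\[
\Hom_\cC(X,M^\vee)\cong\Hom_A(X\otimes A,M^\vee)\cong\Hom_A(X\otimes M,A)\cong\Hom_\cC(X\otimes M,\one)
\]
is $f\mapsto e(f\otimes\ide_M)$, so $(M^\vee,e)$ is also a left dual of $M$ in $\cC$. Since $\cC$ is ribbon, $\theta_{M^\vee}$ is the unique endomorphism $f$ of $M^\vee$ in $\cC$ with $e(f\otimes\ide)=e(\ide\otimes\theta_M)$. The $A$-linear morphism $(\theta_M)^\vee$ has this property, so $\theta_{M^\vee}=(\theta_M)^\vee$. This proves both that $M^\vee$ is local and that $\theta$ is compatible with duals. In a braided category, left duals are also right duals. Thus $\locmod_\cC(A)$ is a ribbon tensor category.

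Finally, let $P$ be a projective generator of $\cC$. The largest local quotient of $P\otimes A$ represents the exact faithful functor $\Hom_\cC(P,-)$ on $\locmod_\cC(A)$, so it is a projective generator.
\end{proof}

\subsection{Non-degeneracy}\label{sec:nondeg}

\begin{notation}
In this subsection, $\cC$ is non-degenerate, but it need not be finite or ribbon. Let $B:=A^+\otimes A^-$ be the algebra in $\cZ(\cC)$ obtained by applying \eqref{eq:functor} to $(A,A)$. Its multiplication and unit are
\[
m_B=(m\otimes m)(\ide\otimes c_{A,A}^{-1}\otimes\ide),\qquad u_B=u\otimes u .
\]
We regard $q\colon\one\to B$, $\Delta\colon A\to B$ and $m\colon B\to A$ as morphisms of $\cC$; they are not central in general. By commutativity, $m\colon B\to A$ is a morphism of algebras in $\cC$.
\end{notation}

The non-degeneracy of $\cC$ enters only through the first lemma.

\begin{lemma}\label{lem:split}
Every central morphism $f\colon X^+\to W^+\otimes Y^-$ is a finite sum $\sum_i w_i\otimes y_i$, with $w_i\in\Hom_\cC(X,W)$ and $y_i\in\Hom_\cC(\one,Y)$.
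\end{lemma}

\begin{proof}
The mate $f'\colon(W^*\otimes X)^+\to Y^-$ of $f$ is central. Let $T$ be its image. The half-braiding of $T$ is $c_{T,-}$, since $T$ is a quotient of $(W^*\otimes X)^+$. It is also $c_{-,T}^{-1}$, since $T$ is a subobject of $Y^-$. So $T$ is transparent, and $T\cong\one^{\oplus n}$. Therefore $f'=\sum_iy_ih_i$ with $h_i\colon W^*\otimes X\to\one$ and $y_i\colon\one\to Y$. Take $w_i$ to be the mate of $h_i$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $(Q,a)$ be a left $B$-module in $\cZ(\cC)$, and let $g\colon Y\to Q$ be central. If $a(q\otimes g)=0$, then $g=0$.
\end{lemma}

\begin{proof}
Since \eqref{eq:functor} is braided monoidal, $B$ is a commutative Frobenius algebra with $m_B\Delta_B=\ide_B$. It is connected by Lemma~\ref{lem:split} with $X=\one$ and $W=Y=A$. So Lemma~\ref{lem:tensor} applies to $B$ in $\cZ(\cC)$.

The mate $\psi\colon B\to Q\otimes Y^*$ of $a(\ide_B\otimes g)$ is central and left $B$-linear, so its kernel is $0$ or $B$. As $\psi q=0$ and $q\neq0$, the kernel is $B$. Hence $g=a(u_B\otimes g)=0$.
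\end{proof}

Next we record how to recognize morphisms that land in a central subobject.

\begin{lemma}\label{lem:core}
Let $Z\in\cZ(\cC)$, and let $\phi\colon Z\to M$ be a morphism of $\cC$. There is a largest central subobject $K\subseteq Z$ contained in $\ker\phi$. A morphism $y\colon Y\to Z$ of $\cC$ factors through $K$ if and only if $\phi^X(y\otimes\ide_X)=0$ for all $X\in\cC$.
\end{lemma}

\begin{proof}
Define $K$ as the intersection of the kernels of the mates $Z\to X\otimes M\otimes X^*$ of the $\phi^X$. Finitely many kernels suffice, since $Z$ has finite length. The criterion for $y$ holds by construction. Taking $X=\one$ gives $K\subseteq\ker\phi$, and by \eqref{eq:rule}, $K$ contains every central subobject of $Z$ lying in $\ker\phi$.

It remains to see that $K$ is central. The morphism $(\ide_W\otimes\phi^X)(\sigma_{Z,W}\otimes\ide_X)=\phi^{W\otimes X}$ vanishes on $K\otimes W\otimes X$ for all $W$ and $X$. Since $W\otimes-$ is exact, $\sigma_{Z,W}$ therefore maps $K\otimes W$ into $W\otimes K$. This restriction is a monomorphism between objects of equal length, so it is invertible.
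\end{proof}

The transparency of $M$ enters only through the following identity.

\begin{lemma}\label{lem:identity}
Let $M$ be transparent in $\locmod_\cC(A)$, and write $\mu_\pm\colon B\otimes M^\pm\to M$ for the morphism $l(m\otimes\ide_M)$ of $\cC$. Then, for all $X\in\cC$,
\[
\mu_+^X\,(q\otimes\ide_{M\otimes X})=\mu_-^X\,(q\otimes\ide_{M\otimes X}).
\]
\end{lemma}

\begin{proof}
Let $N$ be the image of $\pi:=m^X(\Delta\otimes\ide_X)\colon A\otimes X\to X\otimes A$. We claim that $N$ is a local submodule of the free module $X\otimes A$, whose action is $r=\ide_X\otimes m$. Consider the central morphisms $\lambda_\pm\colon A^\pm\otimes B\to B$ given by
\[
\lambda_+:=m\otimes\ide_A,\qquad\lambda_-:=(\ide_A\otimes m)\,\sigma_{A^-,B}.
\]
Commutativity, the Frobenius identities and naturality of $c$ give $m\lambda_\pm=m(\ide\otimes m)$ and $\lambda_\pm(\ide\otimes\Delta)=\Delta m$. Also $r\,\sigma_{A^\pm,X\otimes A}=(\ide_X\otimes m)(\sigma_{A^\pm,X}\otimes\ide_A)$ by commutativity. Using \eqref{eq:rule}, we get
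\[
r\,\sigma_{A^\pm,X\otimes A}\,(\ide_A\otimes m^X)=(m\lambda_\pm)^X=m^X(\lambda_\pm\otimes\ide_X).
\]
Precomposing with $\ide_A\otimes\Delta\otimes\ide_X$ yields
\[
r\,\sigma_{A^\pm,X\otimes A}\,(\ide_A\otimes\pi)=\pi\,(m\otimes\ide_X).
\]
The right side lands in $N$, so $N$ is a submodule. It does not depend on the sign, so $N$ is local.

Now $g:=m^X(q\otimes\ide_X)=\pi(u\otimes\ide_X)$ is a morphism $X\to N$. The restriction $b\colon N\otimes M\to X\otimes M$ of $\ide_X\otimes l$ is $A$-balanced, so it factors through $p$. By the definition of $\sigma_{B\otimes M^\pm,X}$ and naturality,
\[
\mu_\pm^X\,(q\otimes\ide_{M\otimes X})=b\,(g\otimes\ide_M)\,\sigma_{M^\pm,X}=b\,\sigma_{M^\pm,N}\,(\ide_M\otimes g).
\]
By \eqref{eq:transparent}, the last expression does not depend on the sign.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Every transparent object $M$ of $\locmod_\cC(A)$ is a direct sum of copies of $A$.
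\end{proposition}

\begin{proof}
We use two left $B$-modules in $\cZ(\cC)$. The first is the free module $U:=B\otimes M^+$. The second is $V:=A^+\otimes M^-$, the image of the module $(A,M)$ under \eqref{eq:functor}, with action $a_V=(m\otimes l)(\ide\otimes c_{A,A}^{-1}\otimes\ide)$. Put $\delta:=(\ide_A\otimes l)(q\otimes\ide_M)\colon M\to V$. By $m=mc_{A,A}^{-1}$, naturality and \eqref{eq:q}, we have $(m\otimes\ide)(\ide\otimes c_{A,A}^{-1})(q\otimes\ide)=(m\otimes\ide)(\ide\otimes q)=\Delta$. Hence
\begin{equation}\label{eq:qV}
a_V(q\otimes\ide_V)=(\ide_A\otimes l)(\Delta\otimes\ide_M)=\delta\,l .
\end{equation}

Let $B$ act on $M$ through $m\colon B\to A$. Then $\phi:=(\mu_+,-l)\colon U\oplus V\to M$ is a morphism of $B$-modules in $\cC$. Let $K\subseteq U\oplus V$ be the largest central subobject contained in $\ker\phi$ [Lemma~\ref{lem:core}]. It is a $B$-submodule, because the image of the action $B\otimes K\to U\oplus V$ is central and lies in $\ker\phi$. We show that $K$ projects isomorphically onto $U$.

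\smallskip
\emph{The projection $K\to U$ is monic.} Its kernel $K\cap V$ is central, and the inclusion $j\colon K\cap V\to V$ satisfies $lj=0$. By \eqref{eq:qV}, $a_V(q\otimes j)=\delta lj=0$. So $j=0$ by Lemma~\ref{lem:cancel}.

\smallskip
\emph{The projection $K\to U$ is epic.} The morphism $\ide_A\otimes l\colon B\otimes M^-\to V$ is central, and its composite with $l\colon V\to M$ is $\mu_-$. So \eqref{eq:rule} and Lemma~\ref{lem:identity} give
\[
l^X(\delta\otimes\ide_X)=\mu_-^X(q\otimes\ide_{M\otimes X})=\mu_+^X(q\otimes\ide_{M\otimes X})\qquad\text{for all $X$.}
\]
By Lemma~\ref{lem:core}, the morphism $(q\otimes\ide_M,\delta)\colon M\to U\oplus V$ factors through $K$. Let $(Q,a)$ be the cokernel of $K\to U$, and let $\kappa\colon U\to Q$ be the quotient map. Then $\kappa(q\otimes\ide_M)=0$. The central morphism $g:=\kappa(u_B\otimes\ide_M)\colon M^+\to Q$ satisfies $a(q\otimes g)=\kappa(q\otimes\ide_M)=0$, so $g=0$ by Lemma~\ref{lem:cancel}. Thus $\kappa=a(\ide_B\otimes g)=0$, and $Q=0$.

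\smallskip
Therefore $K$ is the graph of a central morphism $F\colon U\to V$, and $lF=\mu_+$ because $K\subseteq\ker\phi$. So $f:=F(u_B\otimes\ide_M)\colon M^+\to A^+\otimes M^-$ is central, and $lf=\ide_M$. By Lemma~\ref{lem:split}, $f=\sum_{i=1}^nw_i\otimes y_i$ with $w_i\colon M\to A$ and $y_i\colon\one\to M$. Consequently
\[
\ide_M=\sum_il(w_i\otimes y_i)=\sum_ir(y_i\otimes\ide_A)\,w_i .
\]
The module maps $r(y_i\otimes\ide_A)\colon A\to M$ thus define an epimorphism $A^{\oplus n}\to M$. Since $A$ is a simple module [Lemma~\ref{lem:tensor}], $M$ is a direct sum of copies of $A$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:intro} and~\ref{thm:intro-nondeg}.

\begin{remark}
The proof in \cite{LW} starts from the equivalence $\cC\boxtimes\overline{\cC}\simeq\cZ(\cC)$, whose essential surjectivity is the deep part. We never need to know all objects of $\cZ(\cC)$. It suffices to know the morphisms in Lemma~\ref{lem:split} and the ideals of the single algebra $B$, and separability determines the latter. In exchange, our argument does not cover the non-separable algebras of \cite{SY1,SY2}.
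\end{remark}

\section{An example on the quantum dimension}\label{sec:example}

We close by showing that the condition $\dim(A)\neq0$ cannot be removed from Definition~\ref{def:rigid}. Nothing above depends on this section, which uses two published results.

First, if $A$ is a commutative algebra in the center of a finite tensor category $\cA$, then $\locmod_{\cZ(\cA)}(A)\simeq\cZ(\Rep_\cA(A))$ as braided categories \cite[Corollary~4.5]{Sch}.

Second, let $H$ be a finite-dimensional Hopf algebra, with a nonzero left integral $\Lambda\in H$ and a nonzero right integral $\lambda\in H^*$. Define a character $\alpha$ and a grouplike element $\gamma$ by $\Lambda h=\alpha(h)\Lambda$ and $h_1\lambda(h_2)=\lambda(h)\gamma$. By \cite[Theorem~3]{KR}, the double $\Drin(H)$ is ribbon if and only if there are a grouplike element $\ell$ and a character $\beta$ with
\[
\ell^2=\gamma,\qquad\beta^2=\alpha,\qquad S^2(h)=\beta^{-1}(h_1)\,\ell h_2\ell^{-1}\,\beta(h_3)\quad\text{for all }h\in H.
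\]

\begin{example}\label{ex:dim}
Take $\Bbbk=\mathbb{C}$. Let $H$ be the $16$-dimensional Hopf algebra generated by a grouplike element $g$ and an element $x$, subject to
\[
g^8=1,\qquad x^2=0,\qquad gx=i\,xg,\qquad\Delta_H(x)=x\otimes1+g^2\otimes x .
\]
Let $H_0$ be the Hopf subalgebra generated by $g^2$ and $x$. For both algebras, $\lambda$ is the coefficient of $x$ in the basis of monomials $g^jx^k$, so $\gamma=g^2$. This element is not the square of a grouplike element of $H_0$, so $\Drin(H_0)$ is not ribbon. For $H$, we have $\Lambda=\sum_jg^jx$, $\alpha(g)=-i$ and $S^2(x)=-x$. The criterion holds with $\ell=g$ and $\beta(g)=e^{-\pi i/4}$. Since Drinfeld doubles are factorizable, $\cC:=\cZ(\lmod{H})$ is modular.

Let $J$ be the one-dimensional $H$-module with $g\mapsto-1$ and $x\mapsto0$. As $g^2$ acts trivially on $J$, the flip is a half-braiding for it. So the group algebra $A=\one\oplus J$ of $\mathbb{Z}/2$ is a connected, commutative, special Frobenius algebra in $\cC$. The two primitive idempotents of $A$ split each $A$-module in $\lmod{H}$ as $V_0\oplus V_1$, where $g$ swaps the summands and $x$ preserves them. The functor $V\mapsto V_0$ is a tensor equivalence $\Rep_{\lmod{H}}(A)\simeq\lmod{H_0}$. Hence $\locmod_\cC(A)\simeq\lmod{\Drin(H_0)}$, which admits no ribbon structure. By Proposition~\ref{prop:ribbon}, $\dim(A)=0$ for every ribbon structure on $\cC$.
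\end{example}

\end{document}
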